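\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.04in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bH}{\mathbb H}
\newcommand{\bL}{\mathbb L}
\newcommand{\kk}{\Bbbk}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
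\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\tH}{\widetilde H}
\newcommand{\tb}{\widetilde b}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rHd}{rHd}

\begin{document}

\title[Polar bounds for the vanishing cohomology]
{Polar bounds for the vanishing cohomology of non-isolated hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Maxim, P\u{a}unescu and Tib\u{a}r showed that, below the top degree, the reduced cohomology of the Milnor fiber embeds into groups computed on the singular strata of large dimension. We sharpen their theorem for arbitrary analytic germs, in each of these degrees and over any field. On a smooth ambient space, every local contribution can be multiplied by $\theta/m$, where $\theta$ is a local polar quotient and $m$ is the multiplicity at the origin. For generic hyperplane arrangements the resulting bounds are equalities in all degrees. It follows that strata of small total weight can be discarded, also over the integers, and that the Kato--Matsumoto connectivity bound improves by one when $m$ is large. The proof attaches a subharmonic function to any family of vanishing cohomology classes and applies the maximum principle.
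\end{abstract}

\maketitle

\section{Introduction}

The Milnor fiber $F$ of a germ $f:(\bC^{n+1},0)\to(\bC,0)$ with an isolated singularity is a bouquet of $n$-spheres, whose number can be computed algebraically \cite{Mi}. If the singular locus has dimension $s>0$, then $F$ is still $(n-s-1)$-connected, by a theorem of Kato and Matsumoto \cite{KM}. The groups $\tH^k(F)$ with $n-s\le k\le n$ are much harder to reach, and general results about them mostly take the form of bounds.

One family of bounds comes from L\^e's slicing method \cite{Le}. Massey \cite{Ma1} proved that $\tb_{n-d}(F)$ is at most the L\^e number $\lambda^d$, and refinements appear in \cite{LM,Ma2,Ma3}. A second family compares $F$ with the Milnor fibers at nearby singular points. It starts with Siersma \cite{Si} for $s=1$, continues with Dimca--Saito \cite{DS} and Tib\u{a}r \cite{Ti}, and takes its most general form in the work of Maxim, P\u{a}unescu and Tib\u{a}r \cite{MPT}. A version for polynomial maps was recently given in \cite{MM}.

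These bounds do not exploit the fact that $f$ may be much more singular at the origin than at the points around it. For cones this is known to matter. A projective hypersurface of large degree needs many singular points in order to have defect \cite{Ch,Kl,Lin}, and Nori \cite{No} proved a similar statement for fundamental groups of plane curve complements. The proofs are global, and we shall see that the thresholds known for cones can fail for germs. The purpose of this paper is to bring the multiplicity into the bounds of \cite{MPT} for arbitrary germs.

\medskip

We keep the setting of \cite{MPT}. Let $(X,0)\subset(\bC^N,0)$ be a germ of pure dimension $n+1$ with $\rHd(X,\bZ)=n+1$, for instance a complete intersection. Let $f:(X,0)\to(\bC,0)$ have order $m$ at the origin and a stratified singular locus $\Sigma$ of dimension $s$, with $0<s<n$. Write $\cP$ for the perverse sheaf of vanishing cycles, and $U_d$ for the union of the strata of $\Sigma$ of dimension at least $d$. The main theorem of \cite{MPT} (Theorem 3.1 there) says that, for $1\le d\le s$, the restriction
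\begin{equation}\label{i1}
\tH^k(F)\longrightarrow \bH^{k-n}(U_d;\cP)
\end{equation}
is bijective for $k<n-d$ and injective for $k=n-d$. In degree $n-d$ one can restrict further, to a general affine section $\bL_d$ of codimension $d$ passing near the origin. This gives a monomorphism into the \emph{vanishing cohomology of the nearby section} \cite[Proposition 4.3]{MPT}:
\begin{equation}\label{i2}
\tH^{n-d}(F)\hookrightarrow V_d:=\bH^{-d}(\bL_d;\cP).
\end{equation}

A general linear function on $\bL_d$ has finitely many stratified critical points $p$ on $\Sigma$. Each of them carries a local L\^e number $w_p$, and $\sum_p w_p=\lambda^d$. We give each point a \emph{weight} $\omega_p$ (Definition \ref{d:weight}). If $X$ is smooth at $p$, then
\[
\omega_p\le \theta_p/m,
\]
where $\theta_p$ is the largest polar quotient of $f|_{\bL_d}$ at $p$. The number $\theta_p$ is computed locally at $p$. It is at most $e$ at an ordinary $e$-fold point, and at most $w_p+1$ whenever $X=\bC^{n+1}$.

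Our first result (Theorem \ref{t:all}) is that, for every $1\le d\le s$ and over any field,
\begin{equation}\label{i3}
\dim V_d-\tb_{n-d}(F)\ \ge\ \sum_p(1-\omega_p)\,w_p .
\end{equation}
In particular, if $X$ is smooth and all $\theta_p\le\theta$, then the image of \eqref{i2} fills at most a fraction $\theta/m$ of $V_d$. Massey's bound improves by the same factor. For a generic hyperplane arrangement, \eqref{i3} is an equality for all $d$.

The second result (Theorem \ref{t:discard}) sharpens \eqref{i1} itself. For a stratum $S$ of dimension $d$, let $\omega(S)$ be the sum of the weights of the points of $S\cap\bL_d$, truncated at $1$. We show that every space $W$ of classes of degree $n-d$ supported in dimension $d$ satisfies
\begin{equation}\label{i4}
\dim W\le\sum_S\omega(S)\dim\rho_S(W),
\end{equation}
where $\rho_S$ is the restriction to a point of $S$. Consequently, the statement about \eqref{i1} remains true over $\bZ$ after removing from $U_d$ any set of $d$-dimensional strata of total weight less than $1$. If $X$ is smooth, one can also remove all the strata outside one irreducible component of $f^{-1}(0)$ (Theorem \ref{t:comp}). Results of this last kind for homogeneous $f$ are due to Libgober \cite{Li} and Maxim \cite{Mx}.

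In the lowest degree, let $S_i$ be the $s$-dimensional strata, with transversal Milnor fibers $F_i^\pitchfork$, Milnor numbers $\mu_i^\pitchfork$ and local system monodromies $A_i$. We obtain (Theorem \ref{t:low})
\begin{equation}\label{i5}
\tb_{n-s}(F)\le\sum_i\omega(S_i)\dim\tH^{n-s}(F_i^\pitchfork)^{A_i},
\end{equation}
together with a lower bound. The two bounds of \cite[Theorem 3.4]{MPT} are recovered by raising all the weights to $1$. If $X=\bC^{n+1}$ and
\[
\sum_i(\mu_i^\pitchfork+1)\mult_0\overline{S_i}<m,
\]
then $F$ is $(n-s)$-connected (Theorem \ref{t:conn}). We also confirm the conjecture on vertical monodromies made in \cite{MPT} (Remark \ref{r:conj}).

\medskip

The weighted bounds all come from one inequality, proved in \S\ref{s:sub}. We restrict a family of classes to the fibers of a linear function on $\bL_d$, and record the levels of $|f|$ at which they become nonzero. The sum of the logarithms of these levels turns out to be superharmonic away from finitely many points. Its poles are controlled by the $\theta_p$, its growth by $m$, and the maximum principle compares the two. The filtration by $|f|$ goes back to L\^e's carrousel \cite{Le2} and to the polar filtration \cite{SZ}, and polar quotients were introduced by Teissier \cite{Te1}. The subharmonicity is modelled on that of the subsidiary radii of $p$-adic differential equations \cite{Ke}. The examples in \S\ref{s:ex} show in what sense the results are optimal.

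\section{Preliminaries}\label{s:prel}

This section collects classical tools in the form we need. After fixing the setting in \S\ref{ss:set}, we embed the nearby cycles into a perverse sheaf with no stalks on the hypersurface (\S\ref{ss:near}). Polar quotients and L\^e numbers are discussed in \S\ref{ss:polar} and \S\ref{ss:le}. Our reference for constructible sheaves is \cite{Sc}.

\subsection{Setting}\label{ss:set}
Let $X$, $f$ and $\Sigma$ be as in the introduction, and put $Y=f^{-1}(0)$. Unless $\bZ$ is mentioned, coefficients and Betti numbers are taken over an arbitrary field $\kk$. By \cite[Corollary 2.9]{MPT} and universal coefficients, $\kk_X[n+1]$ is perverse. Hence so are
\[
\Psi=\psi_f\kk_X[n]\qquad\text{and}\qquad\cP=\varphi_f\kk_X[n].
\]

Fix a Whitney stratification of the germ $X$, with connected strata, in which $\{0\}$, $\Sigma$, $Y$ and $\Sing X$ are unions of strata and the strata outside $Y\cup\Sing X$ are open. All perverse sheaves will be constructible for this stratification, a property inherited by subquotients. Let $B$ be the intersection of $X$ with a small closed ball, and represent all germs in $B$. Then $\tH^k(F)=\bH^{k-n}(B;\cP)$.

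For a stratum $S\subset\Sigma$ of dimension $d$, let $K_S$ be the stalk of the local system $\cH^{-d}(i_S^!\cP)$. For $d=s$ this is the reduced cohomology of the transversal Milnor fiber. If $Z\subset\Sigma$ is a closed union of strata of dimension at most $d$, the cosupport condition gives, as in \cite[\S3.1]{MPT},
\begin{equation}\label{e:cosupp}
\bH^j_Z(B;\cP)=0\ \text{ for }j<-d,\qquad
(\rho_S)_S:\ \bH^{-d}_Z(B;\cP)\hookrightarrow\bigoplus_{S\subset Z,\ \dim S=d}K_S^{\pi_1(S)}.
\end{equation}

\subsection{Perverse sheaves of nearby type}\label{ss:near}
Let $g:(X,0)\to(\bC,0)$ be a germ whose zero set $V(g)$ is a union of strata contained in $Y$. Outside \S\ref{ss:comp} we only need $g=f$.

\begin{definition}
A perverse sheaf $\cQ$ on $X$ is \emph{of nearby type for $g$} if it is supported on $V(g)$ and embeds into a perverse sheaf $\cM$ with $\cM|_{V(g)}=0$.
\end{definition}

This property passes to perverse subsheaves. Part (a) of the next lemma is Beilinson's construction \cite{Be}.

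\begin{lemma}\label{l:near}
\begin{itemize}
\item[(a)] $\Psi$ is of nearby type for $f$.
\item[(b)] The kernel of $\var:\cP\to\Psi$ is supported on $\Sing X$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $i:Y\hookrightarrow X$ and $j:X\setminus Y\hookrightarrow X$ be the inclusions.

(a) The monodromy $T$ of $\Psi$ is killed by a nonzero polynomial $\chi$. Put $R=\kk[T^{\pm1}]/(\chi)$, let $\cL$ be the local system on the punctured disc dual to $R$, and set $\cG=f^*\cL[n+1]$ on $X\setminus Y$. Since $j$ is Stein, $j_!\cG$ and $Rj_*\cG$ are perverse. The kernel of $j_!\cG\to Rj_*\cG$ is ${}^pH^{-1}(i^*Rj_*\cG)$. By the Wang triangle, this is the monodromy invariant part of ${}^p\psi_f\cG=\Hom_\kk(R,\Psi)$, namely $\Hom_{\kk[T^{\pm1}]}(R,\Psi)=\Psi$. So we can take $\cM=j_!\cG$.

(b) By the triangle $i^!\kk_X[n+1]\to\cP\to\Psi\to$, the kernel is the largest perverse subsheaf of $\kk_X[n+1]$ supported on $Y$. It vanishes near a smooth point of $X$, because $\kk_X[n+1]$ is simple there.
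\end{proof}

\subsection{Polar quotients}\label{ss:polar}
Choose successively general linear forms $l_1,\dots,l_{n+1}$. Each subspace $L_i=\{l_1=\dots=l_i=0\}$ is then transversal to the strata outside the origin. Fix $1\le d\le n$ and write
\[
t=l_d,\qquad x=l_{d+1},\qquad X'=X\cap L_{d-1},\qquad X_\tau=X'\cap\{t=\tau\}.
\]
The induced Whitney stratification of $X'$ satisfies Thom's $a_g$ condition \cite{BMM,Pa}. Let $C$ be the stratified critical locus of $(t,x)$ on $X'$. Let $\Gamma$ be the closure of the stratified critical locus of $(t,x,g)$ on $X'\setminus V(g)$. Then $C\setminus V(g)\subset\Gamma$, and
\begin{equation}\label{e:finite}
C\cap X_0=\{0\},\qquad \Gamma\cap L_{d+1}\subset\{0\},\qquad \Gamma\cap V(g)\subset C .
\end{equation}
The first two relations follow from transversality, since a function germ has no critical points outside its zero set. The third follows from the $a_g$ condition. Thus $C$ is finite over the $t$-axis and $\Gamma$ is finite over the $(t,x)$-plane. The one-dimensional part $\Gamma_\tau$ of $\Gamma\cap X_\tau$ is the \emph{polar curve} of $(x,g)$ on $X_\tau$.

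For small $\tau\ne0$, let $R_d=C\cap X_\tau\cap V(g)$. This finite set contains $S\cap X_\tau$ for every $d$-dimensional stratum $S\subset V(g)$, and $S\cap X_\tau$ has $\mult_0\overline S$ points.

\begin{definition}
The \emph{polar quotients} at a point $p\in X_\tau\cap V(g)$ are the numbers $\ord_\gamma g/\ord_\gamma(x-x(p))$, where $\gamma$ runs over the branches of $\Gamma_\tau$ at $p$. For $p\in R_d$, let $\theta_p$ be the largest polar quotient at $p$, or $0$ if there is none. Let $q_d$ be the smallest polar quotient at $0\in X_0$, or $\infty$ if there is none.
\end{definition}

For small $\tau\neq0$, the number $\theta_p$ depends only on the branch of $C$ through $p$, since it is read from a Newton polygon whose coefficients vary analytically along that branch. The next lemma is classical, see \cite[Chapter IV]{Te2}. We recall the argument.

\begin{lemma}\label{l:gen}
For almost every $x$, the function $x$ is injective on $R_d$, and $q_d\ge\ord_0 g$.
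\end{lemma}

\begin{proof}
Suppose that $\gamma(x)$ is a critical point of the linear form $x$ on a fixed submanifold of $\bC^N$, depending holomorphically on $x$. Then the differential of $x\mapsto x(\gamma(x))$ is the vector $\gamma(x)$. With Sard's theorem, this shows that almost every $x$ has distinct critical values on $X_\tau$, for all $\tau$ in a given sequence tending to $0$. As $C$ has dimension at most one, the same holds for all small $\tau\ne0$.

Near a general $x$, the branches of $\Gamma_0$ have simultaneous parametrizations $\gamma(x,\sigma)$ with $g(\gamma)=\sigma^b$, obtained by normalizing the relative conormal spaces. Apply the observation above to the strata of $X_0\cap\{g=\sigma^b\}$. Differentiating in $x$ does not lower the generic order in $\sigma$, so $\ord_\sigma x(\gamma)=\ord_\sigma\gamma$ for general $x$. This gives $q_d\ge\ord_0g$.
\end{proof}

We assume from now on that the linear forms are general in this sense for all $d$. Once $B$ is small enough, choose $1\gg\eta\gg\delta\gg\tau_0>0$, and put
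\[
D=\{\xi\in\bC:|\xi|\le\delta\},\qquad B'=B\cap X'\cap\{|t|\le\tau_0,\ |x|\le\delta\}.
\]
By transversality, the $a_g$ condition and \eqref{e:finite}, we can arrange the following.
\begin{itemize}
\item[(T1)] At the points of $B'\cap\partial B$, the map $(t,x)$ is a submersion on the strata of $X'\cap\partial B$. So is $(t,x,g)$ at those points where $0<|g|\le\eta$.
\item[(T2)] $\Gamma\cap B'$ does not meet $\partial B$, and $|g|<\eta$ on it.
\item[(T3)] $|x|<\delta/2$ on $C\cap B\cap\{|t|\le\tau_0\}$. Hence $|g|\ge r_1$ on the compact set $\Gamma\cap B'\cap\{|x|\ge\delta/2\}$, for some $0<r_1<\eta$.
\end{itemize}
For fixed $\tau$ and $V\subset D$ we write $B_V=B\cap X_\tau\cap x^{-1}(V)$, and $B_\xi=B_{\{\xi\}}$.

\subsection{L\^e numbers}\label{ss:le}
The \emph{nearby section} of codimension $d$ is
\[
\bL_d=B\cap L_{d-1}\cap\{l_d=\tau\},\qquad 0<|\tau|\ll1,
\]
and $\bL_0=B$. By Thom's isotopy lemma, $(t,x)$ is a stratified fibration of $B'$ over the complement of the image of $C$. This complement is connected and contains the punctured $x$-axis. Therefore, for $\xi\notin x(C\cap X_\tau)$, the pairs $(B,B_\xi)$ and $(B,\bL_{d+1})$ have isomorphic cohomology sequences.

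Let $\cN$ be a perverse sheaf on $X$. For $\tau\ne0$ the complex $\cN|_{X_\tau}[-d]$ is perverse. For $p\in C\cap X_\tau$ put
\[
w_p(\cN)=\dim\cH^0\big({}^p\varphi_{x-x(p)}(\cN|_{X_\tau}[-d])\big)_p .
\]
These vanishing cycles are perverse with discrete support, so $w_p$ is additive in short exact sequences. By constructibility it depends only on the branch of $C$ through $p$. Set
\[
\lambda^d(\cN)=\sum_pw_p(\cN),\qquad z^d(\cN)=\dim\bH^{-d}(B,\bL_{d+1};\cN),
\]
and $\lambda^0(\cN)=z^0(\cN)=\dim\bH^0(B,\bL_1;\cN)$. We omit $\cN$ from the notation when $\cN=\cP$. For $X=\bC^{n+1}$, the $\lambda^d$ are the L\^e numbers of $f$ \cite[Theorem 10.8]{Ma1}. The next lemma restates Massey's chain complex \cite{Ma0}, in which $z^d$ is the dimension of the space of cocycles.

\begin{lemma}\label{l:le}
Take coefficients in a perverse sheaf $\cN$, and let $0\le d\le n$.
\begin{itemize}
\item[(a)] $\bH^k(B,\bL_{d+1})=0$ for $k<-d$.
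\item[(b)] The map $\bH^{-d}(B)\to\bH^{-d}(\bL_d)$ is injective, and its cokernel has dimension $\lambda^d(\cN)-z^d(\cN)$. Moreover $\dim\bH^{-d}(\bL_d)\le\lambda^d(\cN)$.
\item[(c)] If $d<n$, then $\dim\bH^{-d}(B)=z^d(\cN)-\big(\lambda^{d+1}(\cN)-z^{d+1}(\cN)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
The cohomology of $(B,\bL_1)$ is the stalk of ${}^p\varphi_{l_1}\cN$ at $0$, so it is concentrated in degree $0$. Let $d\ge1$. The cohomology of $(B\cap X_\tau,B_D)$ is independent of $\tau$, by the isotopy lemma on $\{|x|\ge\delta\}$, and it vanishes for $\tau=0$. Hence $\bH^*(\bL_d,B_\xi)=\bH^*(B_D,B_\xi)$ is the sum of the vanishing cycles of $x$. It is concentrated in degree $-d$ and has dimension $\lambda^d(\cN)$.

Now (a) follows by induction from the triple $(B,\bL_d,B_\xi)$. Descending induction from the finite set $\bL_{n+1}$ gives $\bH^k(\bL_d)=0$ for $k>-d$. In particular $\bH^{-d}(\bL_d,B_\xi)\to\bH^{-d}(\bL_d)$ is onto. Also $\bH^{-d}(B,\bL_d)=0$, which gives the injectivity in (b) and the exact sequence
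\[
0\to\bH^{-d}(B,B_\xi)\to\bH^{-d}(\bL_d,B_\xi)\to\bH^{1-d}(B,\bL_d).
\]
The last arrow factors through the surjection just mentioned, so its image is the cokernel in (b). Finally, (c) follows from (b) and the exact sequence
\[
0\to\bH^{-d-1}(B)\to\bH^{-d-1}(\bL_{d+1})\to\bH^{-d}(B,\bL_{d+1})\to\bH^{-d}(B)\to0.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:theta}
Let $g=f$, and let $p\in R_d\cap\Sigma$ be a smooth point of $X$.
\begin{itemize}
\item[(a)] If $f|_{X_\tau}$ has an isolated singularity at $p$, with Milnor number $\mu$, then $\theta_p\le\mu+1$. If it is an ordinary $e$-fold point, then $\theta_p\le e$.
\item[(b)] If $X=\bC^{n+1}$, then $\theta_p\le w_p+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Along a polar branch $\gamma$ we have $df=a\,dx$ as covectors on $X_\tau$, and the polar quotient is $1+\ord_\gamma a/\ord_\gamma(x-x(p))$. In (a), $\ord_\gamma a\le\ord_\gamma df\le\ell\cdot\ord_\gamma(x-x(p))$, where $\ell$ is the \L ojasiewicz exponent of the gradient. One has $\ell\le\mu$ in general, and $\ell=e-1$ at an ordinary point. In (b), $a=\partial f/\partial x$, and $w_p$ is the intersection number of the polar curve with $\{\partial f/\partial x=0\}$ \cite[Theorem 10.8]{Ma1}. So $\ord_\gamma a\le w_p$.
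\end{proof}

\section{A polar inequality via subharmonic functions}\label{s:sub}

We prove here the inequality on which the paper rests. Its analytic part (\S\ref{ss:max}) does not involve perversity. In \S\ref{ss:ineq} we apply it to perverse sheaves of nearby type.

\subsection{The maximum principle}\label{ss:max}
We keep the notation of \S\ref{ss:polar}. For $0<|\tau|\le\tau_0$, choose a finite set $A=A_\tau\subset D$ which contains $x(C\cap X_\tau)$ and outside of which $(x,g)(\Gamma\cap B_D)$ is an unramified covering of $D$. Locally on $D\setminus A$, the set $g(\Gamma\cap B_\xi)$ consists of distinct values $y_1(\xi),\dots,y_\nu(\xi)$. They are holomorphic in $\xi$, and $0<|y_j|<\eta$.

Let $\cM$ be a bounded complex of sheaves of $\kk$-vector spaces. Assume that its cohomology sheaves are locally constant on the strata, possibly of infinite rank, and that $\cM|_{V(g)}=0$. Fix a degree $i$. The spaces $E_\xi=\bH^i(B_\xi;\cM)$ form a local system $\cE$ on $D\setminus A$.

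\begin{proposition}\label{p:key}
Let $z$ and $n_p$, for $p\in R_d$, be nonnegative integers independent of $\tau$. Suppose that for every small $\tau\ne0$ there is a local subsystem $(W_\xi)$ of $\cE$, of rank $z$, with the following property.
\begin{itemize}
\item[$(*)$] For each $p\in R_d$ there are a closed disc $V$ around $x(p)$ and a finite-dimensional subspace $H\subset\bH^i(B_V;\cM)$ such that, for all $\xi\in V\setminus A$, the image of $H$ in $E_\xi$ contains a subspace of $W_\xi$ of codimension at most $n_p$.
\end{itemize}
Then $z\le q_d^{-1}\sum_{p\in R_d}\theta_p\,n_p$.
\end{proposition}

\begin{proof}
We may assume $z>0$. For $0<r\le\eta$ put $E_\xi(r)=\bH^i(B_\xi\cap\{|g|\le r\};\cM)$, and define on $D\setminus A$ the function
\[
u(\xi)=\int_0^\eta\rank\big(W_\xi\to E_\xi(r)\big)\,\frac{dr}{r}.
\]

\smallskip\noindent\emph{Step 1: $E_\xi=E_\xi(\eta)$.}
By (T1) and (T2), $(t,x)$ is a proper stratified submersion on $B'\cap\{|g|\ge\eta\}$. So the cohomology of the pair $(B_\xi,B_\xi\cap\{|g|\le\eta\})$ is independent of $(\tau,\xi)$. At $(\tau,\xi)=(0,0)$ both spaces have zero cohomology. For the first this holds because $\cM_0=0$. For the second it holds because $g$ is a fibration over the punctured disc and $\cM|_{V(g)}=0$.

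\smallskip\noindent\emph{Step 2: a local splitting.}
Fix $\xi_0\notin A$. Choose $\beta\in\mathbb R$ so that the circle-valued function $\alpha(y)=\arg y+\beta|y|$ separates the points $y_j(\xi_0)$. It then separates the $y_j(\xi)$ for $\xi$ in a disc around $\xi_0$. Consider the arcs
\[
\gamma_j(\xi)=\{0\}\cup\{y:\ \alpha(y)=\alpha(y_j(\xi)),\ 0<|y|\le|y_j(\xi)|\},
\]
which meet only at $0$. Let $K_r$ be the union of $\{0\}$ and the arcs with $|y_j(\xi)|\le r$.

The complex $\cF=Rg_*(\cM|_{B_\xi})$ has zero stalk at $0$. By (T1), its cohomology sheaves are locally constant on $\{0<|y|\le\eta\}$ outside the points $y_j(\xi)$. The set $\{|y|\le r\}\setminus K_r$ contains none of these points, and the nonempty fibers of $\alpha$ on it are half-open arcs. Hence $\cF$ has no compactly supported cohomology on this set. Since $\cF_0=0$, restriction gives
\begin{equation}\label{e:split}
E_\xi(r)\cong\bH^i(K_r;\cF)\cong\bigoplus_{|y_j(\xi)|\le r}E_{j,\xi},\qquad E_{j,\xi}=\bH^i(\gamma_j(\xi);\cF).
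\end{equation}
Under these identifications, $E_\xi\to E_\xi(r)$ is the projection.

By proper base change, the $E_{j,\xi}$ are the stalks of a sheaf $\cE_j$, namely the $i$-th direct image under $x$ of the restriction of $\cM$ to $\{w:g(w)\in\gamma_j(x(w))\}$. Restriction defines a morphism $\cE\to\bigoplus_j\cE_j$, which is an isomorphism by \eqref{e:split}. An idempotent endomorphism of a constant sheaf on a disc is constant. So the decomposition $E_\xi=\bigoplus_jE_{j,\xi}$ is constant near $\xi_0$.

\smallskip\noindent\emph{Step 3: $u$ is subharmonic.}
Near $\xi_0$, identify all the $W_\xi$ with one space $W$. Let $W_j^*\subset W^*$ consist of the functionals which factor through the projection to $E_{j,\xi}$. These subspaces span $W^*$ and do not depend on $\xi$. By \eqref{e:split},
\[
\rank\big(W\to E_\xi(r)\big)=\dim\sum_{|y_j(\xi)|\le r}W_j^* .
\]
Let $J$ be the finite set of tuples $(j_1,\dots,j_z)$ for which $W^*$ has a basis whose $a$-th vector lies in $W^*_{j_a}$. For such a tuple, the number of indices $a$ with $|y_{j_a}(\xi)|\le r$ is at most the above rank. Equality holds for all $r$ at once if the basis is built by running through the $W_j^*$ in order of increasing $|y_j(\xi)|$. Integrating, we get
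\begin{equation}\label{e:max}
u(\xi)=\max_{(j_1,\dots,j_z)\in J}\ \sum_{a=1}^z\log\frac{\eta}{|y_{j_a}(\xi)|}.
\end{equation}
This is a maximum of finitely many harmonic functions.

\smallskip\noindent\emph{Step 4: the poles of $u$.}
Near a point of $A\setminus x(R_d)$ the $y_j$ stay away from $0$, by \eqref{e:finite}, so $u$ is bounded there. Let $p\in R_d$, and take $V$ and $H$ as in $(*)$. We have
\[
\varinjlim_{r\to0}\bH^i(B_V\cap\{|g|\le r\};\cM)=\bH^i(B_V\cap V(g);\cM)=0 .
\]
As $H$ has finite dimension, it restricts to zero for some $r_0>0$. Hence the rank of $W_\xi\to E_\xi(r)$ is at most $n_p$ for all $r\le r_0$ and all $\xi\in V\setminus A$. By \eqref{e:split}, this rank is zero for $r<\min_j|y_j(\xi)|$.

Since $x$ is injective on $R_d$, the values $y_j(\xi)$ which tend to $0$ as $\xi\to x(p)$ come from polar branches at $p$. Thus $\min_j|y_j(\xi)|\ge c\,|\xi-x(p)|^{\theta_p}$ for some $c>0$, and
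\[
u(\xi)\le-\theta_pn_p\log|\xi-x(p)|+O(1).
\]

\smallskip\noindent\emph{Step 5: conclusion.}
The function
\[
v(\xi)=u(\xi)+\sum_{p\in R_d}\theta_pn_p\log|\xi-x(p)|
\]
is subharmonic off $A$ and locally bounded above, so it extends subharmonically to the interior of $D$. By (T3) and \eqref{e:max}, we have $v\le z\log(\eta/r_1)$ on $\{|\xi|\ge\delta/2\}\setminus A$. By the maximum principle, this bound holds on all of $D\setminus A$. Using \eqref{e:max} again,
\begin{equation}\label{e:final}
\sum_p\theta_pn_p\log|\xi-x(p)|\ \le\ z\log\frac{\max_j|y_j(\xi)|}{r_1}.
\end{equation}
The constant $r_1$ does not depend on $\tau$.

Fix a small $\xi_1\ne0$, and let $(\tau,\xi)\to(0,\xi_1)$ with $\xi\notin A_\tau$. Then $x(p)\to0$. The sets $\Gamma\cap B_\xi$ are nonempty because $z>0$, and they accumulate on $\Gamma_0\cap\{x=\xi_1\}$. So $q_d$ is finite, and $\limsup\max_j|y_j(\xi)|\le c'|\xi_1|^{q_d}$ with $c'$ independent of $\xi_1$. Therefore
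\[
\Big(\sum_p\theta_pn_p\Big)\log|\xi_1|\le zq_d\log|\xi_1|+z\log(c'/r_1).
\]
Letting $\xi_1\to0$ gives $zq_d\le\sum_p\theta_pn_p$.
\end{proof}

\subsection{The inequality for perverse sheaves}\label{ss:ineq}
Lemma \ref{l:le} gives $z^d(\cQ)\le\sum_pw_p(\cQ)$ for every perverse sheaf. For those of nearby type there is a second bound.

\begin{theorem}\label{t:key}
If $\cQ$ is of nearby type for $g$ and $1\le d\le n$, then
\[
z^d(\cQ)\le\frac1{q_d}\sum_{p\in R_d}\theta_p\,w_p(\cQ).
\]
\end{theorem}

\begin{proof}
Embed $\cQ$ into a perverse sheaf $\cM$ with $\cM|_{V(g)}=0$, so that $\bH^*(B;\cM)=0$. The spaces $W_\xi=\bH^{-d}(B,B_\xi;\cQ)$ form a local system of rank $z^d(\cQ)$ on $D\setminus A$. We have a morphism of local systems
\[
W_\xi\longrightarrow\bH^{-d}(B,B_\xi;\cM)\cong\bH^{-d-1}(B_\xi;\cM)=E_\xi .
\]
It is injective, because $\bH^{-d-1}(B,B_\xi;\cM/\cQ)=0$ by Lemma \ref{l:le}(a).

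Let $V$ be a closed disc around $x(p)$ containing no other point of $A$. In the exact sequence
\[
\bH^{-d}(B,B_V;\cQ)\longrightarrow W_\xi\longrightarrow\bH^{-d}(B_V,B_\xi;\cQ),
\]
the last term has dimension $w_p(\cQ)$. Let $H$ be the image of the first term in $\bH^{-d}(B,B_V;\cM)\cong\bH^{-d-1}(B_V;\cM)$. Then $(*)$ holds with $n_p=w_p(\cQ)$, and Proposition \ref{p:key} applies.
\end{proof}

\section{Milnor fiber cohomology via weighted strata}\label{s:main}

We now apply Theorem \ref{t:key} to perverse subsheaves of the vanishing cycles. The sheaf $\cP$ itself gives Betti bounds in all degrees (\S\ref{ss:betti}), and subsheaves with small support show which strata can be discarded (\S\ref{ss:disc}). Reducible hypersurfaces are treated in \S\ref{ss:comp}.

\subsection{Betti bounds in all degrees}\label{ss:betti}
Take $g=f$, and recall that $q_d\ge m$.

\begin{definition}\label{d:weight}
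The \emph{weight} of a point $p\in R_d$ is $\omega_p=\theta_p/q_d$ if $X$ is smooth at $p$, and $\omega_p=\max\{1,\theta_p/q_d\}$ otherwise. The weight of a stratum $S\subset\Sigma$ of dimension $d\ge1$ is
\[
\omega(S)=\min\Big\{1,\sum_{p\in S\cap\bL_d}\omega_p\Big\}.
\]
We put $\kappa^d=\sum_{p\in R_d}\omega_pw_p$ for $d\ge1$, and $\kappa^0=\lambda^0$.
\end{definition}

The weights do not depend on the coefficient field.

\begin{proposition}\label{p:sub}
Every perverse subsheaf $\cQ\subset\cP$ satisfies $z^d(\cQ)\le\sum_{p\in R_d}\omega_pw_p(\cQ)$ for $1\le d\le n$.
\end{proposition}

\begin{proof}
Let $\cQ_0$ and $\cQ_1$ be the kernel and the image of $\var:\cQ\to\Psi$. Then $z^d(\cQ)\le z^d(\cQ_0)+z^d(\cQ_1)$ and $w_p(\cQ)=w_p(\cQ_0)+w_p(\cQ_1)$. By Lemma \ref{l:near}(a), Theorem \ref{t:key} applies to $\cQ_1$. For $\cQ_0$ we use $z^d(\cQ_0)\le\sum_pw_p(\cQ_0)$. By Lemma \ref{l:near}(b), only singular points of $X$ contribute to this sum, and they have $\omega_p\ge1$.
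\end{proof}

\begin{theorem}\label{t:all}
Let $(X,0)$ have pure dimension $n+1$ and $\rHd(X,\bZ)=n+1$. Let $f:(X,0)\to(\bC,0)$ have a stratified singular locus $\Sigma$ of dimension $0<s<n$. The following hold over any field.
\begin{itemize}
\item[(a)] For $1\le d\le s$, the cokernel of $\tH^{n-d}(F)\hookrightarrow V_d$ has dimension at least
\[
\lambda^d-\kappa^d=\sum_{p\in R_d}(1-\omega_p)w_p .
\]
\item[(b)] If $1\le d\le s$ and $\omega_p\le\omega$ for all $p\in R_d\cap\Sigma$, then $\tb_{n-d}(F)\le\omega\dim V_d$.
\item[(c)] For $0\le d\le s$, we have $\tb_{n-d}(F)\le\kappa^d-\max\{0,\ \lambda^{d+1}-\kappa^{d+1}\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{p:sub} gives $z^d\le\kappa^d$ for all $d$. So (a) and (c) follow from Lemma \ref{l:le}. Part (b) is clear if $\omega\ge1$. If $\omega<1$, the cokernel has dimension at least $(1-\omega)\lambda^d\ge(1-\omega)\dim V_d$.
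\end{proof}

The same proof applies to each generalized eigensheaf of the Milnor monodromy. With Lemma \ref{l:theta}(b) we get a bound involving only local L\^e numbers, to be compared with Massey's bound $\tb_{n-d}(F)\le\sum_pw_p$.

\begin{corollary}
If $X=\bC^{n+1}$ and $1\le d\le s$, then
\[
\tb_{n-d}(F)\le\frac1m\sum_{p\in R_d}w_p(w_p+1).
\]
\end{corollary}

\subsection{Discarding strata}\label{ss:disc}
For $I=\emptyset$, part (b) of the next theorem is the statement of \cite[Theorem 3.1]{MPT}.

\begin{theorem}\label{t:discard}
Keep the assumptions of Theorem \ref{t:all}. Let $1\le d\le s$ and let $I$ be a set of $d$-dimensional strata of $\Sigma$. Put $U=U_d\setminus\bigcup_{S\in I}S$ and $Z=\Sigma\setminus U$.
\begin{itemize}
\item[(a)] Over any field, every subspace $W\subset\bH^{-d}_Z(B;\cP)$ satisfies
\[
\dim W\le\sum_{S\in I}\omega(S)\dim\rho_S(W).
\]
\item[(b)] If $\sum_{S\in I}\omega(S)<1$, then over $\bZ$ and over any field the restriction
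\[
\tH^k(F)\longrightarrow\bH^{k-n}(U;\cP)
\]
is bijective for $k<n-d$ and injective for $k=n-d$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Since $\kk_Z[d]\in{}^pD^{\le0}$, we have
\[
\bH^{-d}_Z(B;\cP)=\Hom(\kk_Z[d],\cP)=\Hom\big({}^pH^0(\kk_Z[d]),\cP\big).
\]
Let $\cQ$ be the image of the evaluation map $W\otimes{}^pH^0(\kk_Z[d])\to\cP$. Every element of $W$ factors through $\cQ$, so $\dim W\le\dim\bH^{-d}(B;\cQ)$. The right-hand side equals $z^d(\cQ)$, because $Z\cap\bL_{d+1}=\emptyset$.

Near a point of $S\in I$, the largest perverse subsheaf of $\cP$ supported on $S$ is $K_S\otimes\kk_S[d]$, and $\cQ$ is its subsheaf $\rho_S(W)\otimes\kk_S[d]$. Hence $w_p(\cQ)=\dim\rho_S(W)$ for $p\in S\cap\bL_d$, and $w_p(\cQ)=0$ at all other points. Proposition \ref{p:sub} now gives the inequality with the untruncated weights $\sum_{p\in S\cap\bL_d}\omega_p$.

To truncate, let $I'$ be the set of strata whose untruncated weight exceeds $1$. Apply the inequality just proved to $W'=W\cap\bigcap_{S\in I'}\ker\rho_S$, and use $\dim W/W'\le\sum_{S\in I'}\dim\rho_S(W)$.

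(b) By (a) and \eqref{e:cosupp}, $\bH^j_Z(B;\cP)=0$ for $j\le-d$ over every field. The corresponding integral groups are finitely generated, and their reductions modulo a prime inject into the groups with finite field coefficients. So they vanish too. The claim follows from the exact sequence of the pair $(\Sigma,U)$.
\end{proof}

\subsection{Restriction to one component}\label{ss:comp}
The next result removes the homogeneity assumption from the refinement discussed in \cite[Remark 3.3(c)]{MPT}. A perversity statement of the same kind is used by Boyer \cite{Bo} for the nearby cycles of Shimura varieties.

\begin{theorem}\label{t:comp}
Let $X$ be smooth, let $g$ be a factor of $f$ vanishing at $0$, and put $Y_1=V(g)$. Then $\cP|_{Y_1}$ is perverse and of nearby type for $g$. Theorems \ref{t:all} and \ref{t:discard} hold with $\cP$, $\Sigma$, $U_d$ replaced by $\cP|_{Y_1}$, $\Sigma\cap Y_1$, $U_d\cap Y_1$, and with the weights computed from $g$. In particular, for $1\le d\le s$ the restriction
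\[
\tH^k(F)\longrightarrow\bH^{k-n}(U_d\cap Y_1;\cP)
\]
is bijective for $k<n-d$ and injective for $k=n-d$, also over $\bZ$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:near}, $\cP$ embeds into a perverse sheaf $\cM$ with $\cM|_Y=0$. Let $j:X\setminus Y_1\hookrightarrow X$. The functor $j_!j^*$ is exact on perverse sheaves and fixes $\cM$. Hence the composition $j_!j^*\cP\to\cP\to\cM$ is injective. The cone $\cP|_{Y_1}$ of the first arrow is therefore the perverse sheaf $\cP/j_!j^*\cP$. It embeds into $\cM/j_!j^*\cP$, whose restriction to $Y_1$ is zero.

So Theorem \ref{t:key} applies to all perverse subsheaves of $\cP|_{Y_1}$. Since $\cP|_{Y_1}$ and $\cP$ have the same stalk at $0$, the two preceding proofs carry over.
\end{proof}

\section{The lowest group $\tH^{n-s}(F)$}\label{s:low}

This section makes the previous results explicit in degree $n-s$. We first improve the numerical bounds, and then pass from cohomology to homotopy.

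\subsection{Upper and lower bounds}
Let $S_i$ be the $s$-dimensional strata of $\Sigma$. Write $m_i=\mult_0\overline{S_i}$, and let $N_i=\tH^{n-s}(F_i^\pitchfork)^{A_i}$ be the invariants of $\pi_1(S_i)$. If $S_i\not\subset\Sing X$, Lemmas \ref{l:gen} and \ref{l:theta} give
\begin{equation}\label{e:wt}
\omega(S_i)\le m_i(\mu_i^\pitchfork+1)/m .
\end{equation}
Here $\mu_i^\pitchfork+1$ can be replaced by the transversal multiplicity when the transversal singularity is ordinary.

\begin{theorem}\label{t:low}
Under the assumptions of Theorem \ref{t:all}, the following hold over any field.
\begin{itemize}
\item[(a)] $\tb_{n-s}(F)\le\sum_i\omega(S_i)\dim N_i$.
\item[(b)] If $s\ge2$, then
\[
\tb_{n-s}(F)\ge\sum_i\dim N_i-\sum_{\dim S=s-1}\omega(S)\dim K_S^{\pi_1(S)}.
\]
\item[(c)] If an irreducible polynomial has multiplicity $\nu$ in the characteristic polynomial of the Milnor monodromy on $\tH^{n-s}(F)$, and multiplicity $\nu_i$ in the one on $N_i$, then $\nu\le\sum_i\omega(S_i)\,\nu_i$.
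\end{itemize}
\end{theorem}

\begin{proof}
For (a) and (c), apply Theorem \ref{t:discard}(a) with $d=s$ and $Z=\Sigma$. Take for $W$ the whole group, respectively a primary component of the Milnor monodromy, which commutes with the maps $\rho_{S_i}$. For (b), take $Z=\Sigma\setminus U_s$ and consider the exact sequence
\[
0\to\tH^{n-s}(F)\to\bigoplus_iN_i\to\bH^{1-s}_Z(B;\cP).
\]
Theorem \ref{t:discard}(a) with $d=s-1$ bounds the dimension of the last term.
\end{proof}

\begin{remark}\label{r:conj}
For $s\ge2$, it is conjectured in \cite[\S5.2.3]{MPT} that the invariants of the transversal cohomology under $\pi_1(S_i)$ and under the fundamental group of the curve $S_i\cap\bL_{s-1}$ coincide. This needs only the local Lefschetz theorem in Lemma \ref{l:le}(a). Let $\cN$ be the intersection complex of a $\bQ$-local system $\cL$ on $S_i$. The lemma gives $\bH^{-s}(B;\cN)\cong\bH^{-s}(\bL_{s-1};\cN)$, that is,
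\[
H^0(S_i;\cL)\cong H^0(S_i\cap\bL_{s-1};\cL).
\]
For constant $\cL$ this shows that the curve is connected. For the local system of transversal cohomology it proves the conjecture over $\bQ$. The integral statement follows, because both groups of invariants are saturated subgroups of the same lattice.
\end{remark}

\subsection{Connectivity}

\begin{theorem}\label{t:conn}
Let $X=\bC^{n+1}$ and $0<s<n$. If $\sum_i\omega(S_i)<1$, and in particular if $\sum_im_i(\mu_i^\pitchfork+1)<m$, then $F$ is $(n-s)$-connected.
\end{theorem}

\begin{proof}
By Theorem \ref{t:discard}(b), $\tH^{n-s}(F)=0$ over every field. If $n-s\ge2$, we conclude by \cite{KM} and the Hurewicz theorem.

Let $n-s=1$, and use the notation of \S\ref{ss:max} with $d=s$ and $g=f$. For $\xi\notin A$, the set $B_\xi$ is a disc in a general line, and it meets every component of $Y\setminus\Sigma$. By \cite{HL}, $\pi_1(B_\xi\setminus Y)$ surjects onto $G=\pi_1(B\setminus Y)$. Let $\varpi$ be the universal covering of $B\setminus Y$, let $j:B\setminus Y\hookrightarrow B$, and put $\cL=\varpi_*\bQ$ and $\cM=j_!\cL$. Let $T$ be a punctured tubular neighborhood of $Y\setminus\Sigma$.

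Suppose that $\varpi^{-1}(T)$ carries a nonconstant, locally constant function $a$. It defines a section of the local system $j_*\cL|_{Y\setminus\Sigma}$, with a coboundary $\partial a\in H^1(B\setminus\Sigma;\cM)$. If $\partial a$ vanished on $B_\xi$, then $a|_{B_\xi\cap Y}$ would come from $H^0(B_\xi\setminus Y;\cL)=\bQ$, and $a$ would be constant. So $\partial a$ spans a local subsystem of $\cE$ of rank one. It satisfies $(*)$ with $n_p=1$ for $p\in\Sigma$ and $n_p=0$ otherwise. Proposition \ref{p:key} gives $1\le\sum_{p\in\Sigma\cap\bL_s}\omega_p$, contrary to the hypothesis.

Hence $T$ is connected and $\pi_1(T)\to G$ is onto. The meridian is central in $\pi_1(T)$, and it generates $G$ as a normal subgroup. So $G=\bZ$, and $\pi_1(F)=\ker(G\to\bZ)$ is trivial.
\end{proof}

\section{Examples}\label{s:ex}

The first three examples show that the inequalities are sharp. The last two rule out natural strengthenings.

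\begin{example}[Arrangements]
Let $f$ define a generic central arrangement of $m\ge n+1$ hyperplanes in $\bC^{n+1}$. Let $1\le d\le n-1$ and put $c=n+1-d$. The set $R_d$ has one point on each of the $\binom mc$ flats of codimension $c$. There $f$ is a normal crossing, its polar curve is smooth, and $\theta_p=c$, $w_p=c-1$. Since $q_d=m$,
\[
\lambda^d=(c-1)\binom mc,\qquad\kappa^d=(c-1)\binom{m-1}{c-1}.
\]
Theorem \ref{t:all}(c) reads $\tb_{n-d}(F)\le\binom{m-1}{n-d}$, which is the actual value \cite{OR}. It follows that $z^d=\kappa^d$ for all $d$, so Theorem \ref{t:all}(a) and (c) are equalities in every degree. In degree one, for instance, we get $b_1(F)\le m-1$, where \cite[Theorem 3.4]{MPT} gives $\binom m2$.

For an arbitrary central arrangement of $m\ge2$ hyperplanes, let $W\subset H^1(F;\bQ)$ be the monodromy invariant part, of dimension $m-1$. A codimension two stratum lying on $e$ hyperplanes has $\omega(S)\le e/m$ and $\dim\rho_S(W)\le e-1$. Since $\sum_Se(e-1)=m(m-1)$, Theorem \ref{t:discard}(a) is an equality for $W$.
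\end{example}

\begin{example}[An irreducible hypersurface]
Let $f$ be the determinant of a $3\times3$ matrix, so that $n=8$, $s=5$ and $F=\mathrm{SL}_3(\bC)$. The transversal type is $A_1$, and $(\lambda^5,\dots,\lambda^1)=(6,12,12,6,3)$ are the polar degrees of the Segre variety $\mathbb P^2\times\mathbb P^2$. All points of $R_d\cap\Sigma$ have $w_p=1$, hence $\omega_p\le2/3$. Theorem \ref{t:all}(c) gives $H^6(F)=H^7(F)=0$. From the Betti numbers $b_3=b_5=b_8=1$ of $F$ we find $(z^3,z^2,z^1)=(8,4,2)$. So Theorem \ref{t:all}(a) is an equality for $d=1,2,3$.
\end{example}

\begin{example}[The threshold $1$]
Fix any $0<s<n$. Let $h$ be a reduced germ of multiplicity $r$ in $s+1$ variables, and let
\[
f=h^e+u_1^2+\dots+u_{n-s}^2,\qquad e\ge2 .
\]
The transversal type is $A_{e-1}$, so $\theta_p\le e$ at each of the $r$ points of $\Sigma\cap\bL_s$. Along a branch $\gamma$ of $\Gamma_0$, the $u_j$ vanish to order at least $(re-1)\ord\gamma$, which gives $q_s\ge re$. The total weight of the $s$-dimensional strata is therefore at most $1$. On the other hand $\tb_{n-s}(F)=e-1$, by the Thom--Sebastiani theorem. Thus the strict inequality in Theorems \ref{t:discard}(b) and \ref{t:conn} is needed for all $n$ and $s$.
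\end{example}

\begin{example}[Multiplicities cannot replace polar quotients]
Let $m\ge3$ and
\[
f=z_0\,(z_1^{m-1}+z_0z_2^{m-2}+z_0^{m-1}).
\]
Then $\Sigma$ is the $z_2$-axis, and the transversal multiplicity is $2$. Since $f$ is reducible, $H^1(F)\ne0$. So the weight of the only one-dimensional stratum cannot be lowered to $2/m$.
\end{example}

\begin{example}[Germs versus cones]
If $f$ is a form of degree $m$ defining a nodal surface in $\mathbb P^3$ and $H^2(F;\bQ)\ne0$, then there are at least $m(m-1)/2$ nodes. This is Cheltsov's theorem on double solids \cite{Ch}, see also \cite[Theorem 4.6]{Kl}. One might hope for a quadratic threshold in Theorem \ref{t:conn} when $n-s=2$, but this fails for germs.

Let $m\ge5$, and let $h_1,h_2,h_3$ be general forms of degree $m-2$ in the variables $u,v,z_1,z_2$. Put
\[
(g_1,g_2,g_3)=(u^2+h_1,\ uv+h_2,\ v^2+h_3),\qquad f=g_1g_3-g_2^2 .
\]
The quartic terms cancel, so $f$ has multiplicity $m$. By Bertini's theorem, $\Sigma$ is the curve $\{g_1=g_2=g_3=0\}$, with transversal type $A_1$. On a general hyperplane, give $u,v,z_1$ the weights $m-2,\,m-2,\,2$. The initial forms of the $g_i$ have degree $2(m-2)$ and an isolated common zero, so $\mult_0\Sigma=4(m-2)$.

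The map $(g_1,g_2,g_3)$ sends $F$ to an affine quadric surface, and it is a homotopy equivalence on a transversal Milnor fiber. Hence $H^2(F;\bQ)\ne0$, while Theorem \ref{t:low}(a) and \eqref{e:wt} give $b_2(F)\le8(m-2)/m$. So the factor $1/m$ in \eqref{e:wt} has the right order for $n-s=2$, as it does for $n-s=1$. We do not know whether its order can be improved when $n-s\ge3$.
\end{example}

\end{document}
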